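\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weyl Asymptotics for Perturbed Krein Laplacians]{An Elementary Proof of
the Weyl Asymptotics \\ for Perturbed Krein Laplacians in Nonsmooth Domains}
\author{Claude}
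\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P20, 35P15; Secondary 35J40, 47B25.}
\keywords{Krein Laplacian, buckling problem, Weyl asymptotics, Lipschitz domains}

\begin{abstract}
Let $H_{K,\Om}$ be the Krein--von Neumann extension of $-\Delta+V$ on
$C_0^\infty(\Om)$, where $\Om\subset\bbR^n$ is a bounded Lipschitz domain and
$0\le V\in L^\infty(\Om)$. We give a short proof that its positive eigenvalues
satisfy
\[
\#\{j\in\bbN\,|\,\lambda_{K,\Om,j}\le\lambda\}
=(2\pi)^{-n}v_n|\Om|\,\lambda^{n/2}+O\big(\lambda^{(n-(1/2))/2}\big)
\, \text{ as } \, \lambda\to\infty .
\]
Ashbaugh, Gesztesy, Mitrea, and Teschl deduced this formula, for quasi-convex
domains, from a boundary trace theory and a theorem of Kozlov on operator
pencils. The present proof needs only the min-max principle and cosine series on
cubes. It also yields the smaller remainder $O(\lambda^{(n-1)/2}\log\lambda)$.
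The other assertions of their main theorem, on eigenfunctions and eigenvalue
inequalities, are proved as well.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

\section{Introduction}\label{s1}

For a bounded open set $\Om\subset\bbR^n$, let $N_{D,\Om}(\lambda)$ count the
eigenvalues of the Dirichlet Laplacian that are at most $\lambda$. Weyl
\cite{We12} found the leading term of $N_{D,\Om}(\lambda)$ by dividing $\Om$
into cubes, and Courant \cite{Co20} refined this method to get the remainder
$O(\lambda^{(n-1)/2}\log\lambda)$ for sufficiently regular boundaries.

The Dirichlet Laplacian is the largest nonnegative self-adjoint extension of
$-\Delta|_{C_0^\infty(\Om)}$. The smallest one, the Krein--von Neumann extension
\cite{Kr47}, has a nonlocal boundary condition and an infinite-dimensional
kernel. Alonso and Simon \cite{AS80} asked whether its nonzero eigenvalues obey
Weyl's law. Grubb \cite{Gr83} proved that they do in smooth domains, by passing
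to the buckling problem for a clamped plate. Ashbaugh, Gesztesy, Mitrea, and
Teschl \cite{AGMT10} treated $-\Delta+V$ in quasi-convex domains, a subclass of
the bounded Lipschitz domains. Behrndt, Gesztesy, Micheler, and Mitrea
\cite{BGMM16} extended the asymptotic formula to all bounded Lipschitz domains.
In both papers the eigenvalues are counted by Kozlov's theorem \cite{Ko83} on
pencils of elliptic forms.

For $V\equiv0$, simpler approaches to the leading term are known. Liu
\cite{Li09} bounds the buckling counting function from below by means of
disjoint subdomains of a $C^2$ domain. Buoso, Luzzini, Provenzano, and Stubbe
\cite{BLPS21} use Riesz means, and Friedlander \cite{Fr21} fills $\Om$ with
disjoint smooth domains; these two proofs cover all domains of finite volume.
The asymptotic formulas obtained in this way have the remainder
$o(\lambda^{n/2})$.

The purpose of this paper is to give a direct proof of the main theorem of
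\cite{AGMT10}, remainder included. In its statement, $H_{K,\Om}$ and $H_{D,\Om}$
are the Krein--von Neumann and Friedrichs extensions of
$(-\Delta+V)|_{C_0^\infty(\Om)}$ in $L^2(\Om)$, the numbers $\lambda_{D,\Om,j}$
are the eigenvalues of $H_{D,\Om}$ in nondecreasing order with multiplicity, and
$v_n$ is the volume of the unit ball in $\bbR^n$.

\begin{theorem}\label{t1.1}
Let $\Om\subset\bbR^n$, $n\ge2$, be a bounded Lipschitz domain $($for instance,
a quasi-convex one$)$, and let $0\le V\in L^\infty(\Om)$. There are numbers
$0<\lambda_{K,\Om,1}\le\lambda_{K,\Om,2}\le\cdots$, tending to infinity, such
that the following hold.
\begin{enumerate}
\item[$(i)$] $\sigma(H_{K,\Om})=\{0\}\cup\{\lambda_{K,\Om,j}\}_{j\in\bbN}$, and
each $\lambda_{K,\Om,j}$ is an eigenvalue of finite multiplicity.
\item[$(ii)$] The space $(\ker(H_{K,\Om}))^\perp$ has an orthonormal basis
$\{w_j\}_{j\in\bbN}\subset\dom(H_{K,\Om})$ with
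$H_{K,\Om}w_j=\lambda_{K,\Om,j}w_j$. If $V$ is Lipschitz, then
$w_j\in H^{1/2}(\Om)$. If $\Om$ is $C^\infty$ and
$V\in C^\infty(\overline\Om)$, then $w_j\in C^\infty(\overline\Om)$.
\item[$(iii)$] For $j\in\bbN$, with $W$ ranging over subspaces,
\begin{equation}\label{1.1}
\lambda_{K,\Om,j}=\min_{\substack{W\subset H_0^2(\Om)\\ \dim(W)=j}}\
\max_{0\ne u\in W}\frac{\|(-\Delta+V)u\|^2}{\|\nabla u\|^2+\|V^{1/2}u\|^2}.
\end{equation}
\item[$(iv)$] One has $0<\lambda_{D,\Om,j}\le\lambda_{K,\Om,j}$, $j\in\bbN$.
Hence $N_{K,\Om}\le N_{D,\Om}$, where
$N_{X,\Om}(\lambda)=\#\{j\in\bbN\,|\,\lambda_{X,\Om,j}\le\lambda\}$,
$X\in\{D,K\}$.
\item[$(v)$] For $V\equiv0$ write $\Lambda_j=\lambda_{K,\Om,j}$ and
$\mu_j=\lambda_{D,\Om,j}$. Then
\begin{align}
&\mu_2\le\Lambda_1,\qquad
\Lambda_2\le\frac{n^2+8n+20}{(n+2)^2}\,\Lambda_1, \label{1.2}\\
&\sum_{j=1}^n\Lambda_{j+1}<(n+4)\Lambda_1-\frac4{n+4}(\Lambda_2-\Lambda_1)
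\le(n+4)\Lambda_1, \label{1.3}\\
&\sum_{j=1}^k(\Lambda_{k+1}-\Lambda_j)^2\le\frac{4(n+2)}{n^2}
\sum_{j=1}^k(\Lambda_{k+1}-\Lambda_j)\Lambda_j,\quad k\in\bbN. \label{1.4}
\end{align}
If $\Om$ is convex, then also $\Lambda_1\le4\mu_1$.
\item[$(vi)$] As $\lambda\to\infty$,
\begin{equation}\label{1.5}
N_{K,\Om}(\lambda)=(2\pi)^{-n}v_n|\Om|\,\lambda^{n/2}
+O\big(\lambda^{(n-(1/2))/2}\big).
\end{equation}
\end{enumerate}
\end{theorem}

The heart of the theorem is \eqref{1.5}, and its proof is complete at the end of
Subsection \ref{s3.2}. We follow the scheme of Weyl and Courant. The obstacle is
that the clamped problem \eqref{1.1} cannot be solved on a cube by separation of
variables. We get around this with one observation. Multiplying a cosine
polynomial on $(0,\ell)^n$ by $\prod_p\sin^2(\pi x_p/\ell)$ makes it clamped,
and the product is again a cosine polynomial, whose top frequency has risen by
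at most $2\pi\sqrt n/\ell$. So the cosines that bound $N_{D,\Om}$ from above
also bound $N_{K,\Om}$ from below. Cubes of side $\lambda^{-1/4}$ give
\eqref{1.5}, and dyadic cubes give Courant's remainder (Theorem \ref{t3.4}). No
boundary traces, elliptic regularity, or earlier asymptotic formulas enter.

Sections \ref{s4} and \ref{s5} prove the regularity statements in $(ii)$ and the
inequalities in $(v)$; they play no role in \eqref{1.5}. Apart from standard
elliptic regularity, they quote two results: an estimate for harmonic functions
from \cite{JK95} and the log-concavity of the ground state \cite{BL76}. In
\cite{AGMT10} the inequalities \eqref{1.2}--\eqref{1.4} are taken from the
literature on buckling. We include proofs, and obtain \eqref{1.4} with the
constant $4/(n-1)$, which is smaller for $n\ge3$.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and scalar product of
$L^2(\Om)$, for scalar or vector functions. The space $H_0^m(\Om)$ is the
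closure of $C_0^\infty(\Om)$ in $H^m(\Om)$, and its elements are extended by
zero to $\bbR^n$. We abbreviate $c_n=(2\pi)^{-n}v_n$ and $r_+=\max\{r,0\}$.

\section{The Krein--von Neumann Extension and the Buckling Problem}\label{s2}

In this section we prove $(i)$, $(iii)$, $(iv)$, and the first sentence of
$(ii)$. The boundary may be arbitrary.

\begin{hypothesis}\label{h2.1}
Let $\Om\subset\bbR^n$, $n\ge2$, be nonempty, bounded, and open. Let
$0\le V\in L^\infty(\Om)$, and put $M=\|V\|_{L^\infty(\Om)}$.
\end{hypothesis}

Let $S=-\Delta+V$ with domain $H_0^2(\Om)$, and introduce the forms
\[
\fa(u,v)=(Su,Sv)\ \text{ on }H_0^2(\Om),\qquad
\fb(u,v)=(\nabla u,\nabla v)+(u,Vv)\ \text{ on }H_0^1(\Om).
\]
For $u,v\in H_0^2(\Om)$, integration by parts gives $\fb(u,v)=(Su,v)$ and
$\sum_{p,q}\|\partial_p\partial_qu\|^2=\|\Delta u\|^2$. By Poincar\'e's
inequality there is an $\varepsilon>0$ with
\begin{equation}\label{2.1}
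\varepsilon\|u\|^2\le\fb(u,u)\le\|u\|\,\|Su\|,\quad u\in H_0^2(\Om).
\end{equation}
It follows that $\|Su\|$ is an equivalent norm on $H_0^2(\Om)$. Thus $S$ is the
closure of $(-\Delta+V)|_{C_0^\infty(\Om)}$, it is strictly positive, and its
range is closed, so that
\begin{equation}\label{2.2}
L^2(\Om)=\ker(S^*)\oplus\ran(S).
\end{equation}
The Krein--von Neumann extension of a closed, densely defined, strictly positive
operator is the self-adjoint operator given by von Neumann's formula (see
\cite{Kr47}, \cite{AS80}), which here reads
\begin{equation}\label{2.3}
\dom(H_{K,\Om})=H_0^2(\Om)\dotplus\ker(S^*),\qquad H_{K,\Om}(u+h)=Su .
\end{equation}

The link with the buckling problem in the next theorem is due to Grubb
\cite{Gr83}; its abstract form appears in \cite{AGMST10}.

\begin{theorem}\label{t2.2}
Assume Hypothesis \ref{h2.1}. There are an $\fa$-orthonormal basis
$\{u_j\}_{j\in\bbN}$ of $H_0^2(\Om)$ and positive numbers
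$\lambda_{K,\Om,j}\nearrow\infty$ such that
\begin{equation}\label{2.4}
\fa(v,u_j)=\lambda_{K,\Om,j}\,\fb(v,u_j),\quad v\in H_0^2(\Om).
\end{equation}
With $w_j=Su_j$, assertions $(i)$, $(iii)$, $(iv)$, and the first sentence of
$(ii)$ in Theorem \ref{t1.1} hold.
\end{theorem}

\begin{proof}
The embedding $H_0^2(\Om)\hookrightarrow H_0^1(\Om)$ is compact. So the form
$\fb$ defines a compact, positive, injective operator in the Hilbert space
$(H_0^2(\Om),\fa)$. Call its eigenvalues $1/\lambda_{K,\Om,j}$. The spectral
theorem gives \eqref{2.4}, and the min-max principle gives $(iii)$.

Since $S$ maps $(H_0^2(\Om),\fa)$ unitarily onto $\ran(S)$, the $w_j$ form an
orthonormal basis of $\ran(S)$. Equation \eqref{2.4} says that
$w_j-\lambda_{K,\Om,j}u_j$ is orthogonal to $\ran(S)$, that is, it lies in
$\ker(S^*)$. By \eqref{2.3}, $w_j\in\dom(H_{K,\Om})$ and
\[
H_{K,\Om}w_j=\lambda_{K,\Om,j}Su_j=\lambda_{K,\Om,j}w_j .
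\]
As $H_{K,\Om}$ vanishes on $\ker(S^*)$, the decomposition \eqref{2.2}
diagonalizes $H_{K,\Om}$. The kernel is nontrivial: it contains
$1-H_{D,\Om}^{-1}V$, which is nonzero because $1\notin H_0^1(\Om)$. This proves
$(i)$ and the first sentence of $(ii)$.

By \eqref{2.1}, $\fb(u,u)/\|u\|^2\le\fa(u,u)/\fb(u,u)$ for
$0\ne u\in H_0^2(\Om)$. The left-hand side is the Rayleigh quotient of
$H_{D,\Om}$, whose form domain $H_0^1(\Om)$ contains $H_0^2(\Om)$. The min-max
principle now gives $(iv)$.
\end{proof}

\section{Weyl Asymptotics for the Perturbed Krein Laplacian}\label{s3}

\subsection{Cosine Polynomials on Cubes}

Let $Q$ be an open cube of side $\ell=\ell_Q$, with coordinates chosen so that
$Q=(0,\ell)^n$. For $\kappa\in\bbR$, let $E_Q(\kappa)$ be the span of the
functions
\[
\psi_k(x)=\prod_{p=1}^n\cos(\pi k_px_p/\ell),\qquad
k\in\bbN_0^n,\quad \pi|k|/\ell\le\kappa .
\]
In particular, $E_Q(\kappa)=\{0\}$ for $\kappa<0$. Set
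\[
\chi_Q(x)=\prod_{p=1}^n\sin^2(\pi x_p/\ell),\qquad \eta_Q=\pi\sqrt n/\ell .
\]

\begin{lemma}\label{l3.1}
Let $\kappa\ge0$. With all norms taken in $L^2(Q)$, the following hold.
\begin{enumerate}
\item[$(a)$] $c_n|Q|\kappa^n\le\dim(E_Q(\kappa))\le c_n|Q|(\kappa+\eta_Q)^n$.
\item[$(b)$] If $u\in E_Q(\kappa)$, then $\|\Delta u\|\le\kappa\|\nabla u\|$. If
$0\ne u\in H^1(Q)$ is orthogonal to $E_Q(\kappa)$ in $L^2(Q)$, then
$\|\nabla u\|>\kappa\|u\|$.
\item[$(c)$] Multiplication by $\chi_Q$ maps $E_Q(\kappa-2\eta_Q)$ injectively
into $E_Q(\kappa)\cap H_0^2(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Put $R=\ell\kappa/\pi$. The union of the unit cubes $k+[0,1)^n$ with
$k\in\bbN_0^n$, $|k|\le R$, contains the part of the ball $|\xi|\le R$ in
$[0,\infty)^n$. It lies in the corresponding part of the ball
$|\xi|\le R+\sqrt n$. Now compare volumes.

$(b)$ The $\psi_k$ form an orthogonal basis of eigenfunctions for the Neumann
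Laplacian on $Q$, with eigenvalues $(\pi|k|/\ell)^2$. Expand $u$ in this basis.

$(c)$ The identity
\[
4\sin^2(\theta)\cos(m\theta)=2\cos(m\theta)-\cos((m+2)\theta)-\cos((m-2)\theta)
\]
shows that $\chi_Q\psi_k$ is a combination of functions $\psi_{k'}$ with
$k'_p\le k_p+2$ for all $p$. Hence $|k'|\le|k|+2\sqrt n$, which gives the
inclusion in $E_Q(\kappa)$. The smooth function $\chi_Q\psi_k$ vanishes on
$\partial Q$ together with its gradient, so it lies in $H_0^2(Q)$. The map is
injective because $\chi_Q>0$ in $Q$.
\end{proof}

\begin{proposition}\label{p3.2}
Assume Hypothesis \ref{h2.1}. Let $\cQ_-$ and $\cQ_+$ be two finite families,
each consisting of pairwise disjoint open cubes. Suppose that the cubes of
$\cQ_-$ lie in $\Om$, and that those of $\cQ_+$ cover $\Om$ up to a null set.
Then, for $\lambda>M$,
\begin{equation}\label{3.1}
c_n\sum_{Q\in\cQ_-}|Q|\big(\sqrt{\lambda-M}-2\eta_Q\big)_+^n
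\le N_{K,\Om}(\lambda)\le N_{D,\Om}(\lambda)
\le c_n\sum_{Q\in\cQ_+}|Q|\big(\sqrt\lambda+\eta_Q\big)^n .
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=\sqrt{\lambda-M}$ and, extending functions by zero,
\[
W=\bigoplus_{Q\in\cQ_-}\chi_QE_Q(\kappa-2\eta_Q).
\]
By Lemma \ref{l3.1}\,$(b)$, $(c)$, one has $W\subset H_0^2(\Om)$ and
$\|\Delta u\|\le\kappa\|\nabla u\|$ for $u\in W$. The Cauchy--Schwarz inequality
in $\bbR^2$ then gives
\[
\|Su\|^2\le\big(\kappa\|\nabla u\|+M^{1/2}\|V^{1/2}u\|\big)^2
\le(\kappa^2+M)\,\fb(u,u)=\lambda\,\fb(u,u),\quad u\in W.
\]
By \eqref{1.1}, $N_{K,\Om}(\lambda)\ge\dim(W)$, and Lemma \ref{l3.1}\,$(a)$
yields the first inequality. The second one was proved in Theorem \ref{t2.2}.

For the third, let $X$ be the span of the eigenfunctions of $H_{D,\Om}$ with
eigenvalue at most $\lambda$. Suppose that
$\dim(X)>\sum_{Q\in\cQ_+}\dim(E_Q(\sqrt\lambda))$. Then some $0\ne u\in X$ is
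orthogonal to $E_Q(\sqrt\lambda)$ on every $Q\in\cQ_+$. Summing Lemma
\ref{l3.1}\,$(b)$ over these cubes gives
$\fb(u,u)\ge\|\nabla u\|^2>\lambda\|u\|^2$, which is impossible for $u\in X$.
Another application of Lemma \ref{l3.1}\,$(a)$ completes the proof.
\end{proof}

\subsection{The Asymptotic Formula}\label{s3.2}

The only property of the boundary that we use is
\begin{equation}\label{3.2}
\big|\{x\in\bbR^n\,|\,\dist(x,\partial\Om)\le r\}\big|=O(r)
\, \text{ as } \, r\downarrow0 .
\end{equation}
Bounded Lipschitz domains have this property. Indeed, $\partial\Om$ is covered
by finitely many bounded pieces of graphs of $L$-Lipschitz functions, and a
point within distance $r$ of such a graph is within vertical distance $(1+L)r$
of it.

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h2.1} and \eqref{3.2}. Then \eqref{1.5} holds.
\end{theorem}

\begin{proof}
Take a grid of open cubes of side $\ell=\lambda^{-1/4}$. Let $\cQ_-$ consist of
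the cubes contained in $\Om$, and $\cQ_+$ of those meeting $\Om$. A cube in
$\cQ_+\setminus\cQ_-$ meets $\partial\Om$. So by \eqref{3.2} both families have
total volume $|\Om|+O(\lambda^{-1/4})$. Since $\eta_Q=\pi\sqrt n\,\lambda^{1/4}$,
both outer terms of \eqref{3.1} are of the form
\[
c_n\big(|\Om|+O(\lambda^{-1/4})\big)\big(\lambda^{1/2}+O(\lambda^{1/4})\big)^n
=c_n|\Om|\,\lambda^{n/2}+O\big(\lambda^{(n/2)-(1/4)}\big). \qedhere
\]
\end{proof}

\subsection{A Smaller Remainder}

Courant's choice of cubes \cite{Co20} gives more than Theorem \ref{t1.1} asserts.

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h2.1} and \eqref{3.2}. Then
\[
N_{K,\Om}(\lambda)=c_n|\Om|\,\lambda^{n/2}
+O\big(\lambda^{(n-1)/2}\log\lambda\big)\, \text{ as } \, \lambda\to\infty .
\]
\end{theorem}

\begin{proof}
Choose $J\in\bbN$ with $2^{-J}\le\lambda^{-1/2}<2^{1-J}$. Among the open dyadic
cubes contained in $\Om$ with side in $[2^{-J},1]$, let $\cQ_-$ consist of the
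maximal ones. Form $\cQ_+$ by adding the dyadic cubes of side $2^{-J}$ that meet
both $\Om$ and its complement. By \eqref{3.2}, both families have total volume
$|\Om|+O(\lambda^{-1/2})$.

If $Q\in\cQ_+$ has side $2^{-m}<1$, its dyadic parent meets $\partial\Om$. So
the cubes of side $2^{-m}$ have total volume $O(2^{-m})$, and
$\sum_{Q\in\cQ_+}|Q|/\ell_Q=O(J)$. Since
$1\le1/\ell_Q\le2\lambda^{1/2}$, each summand in \eqref{3.1} equals
$|Q|\lambda^{n/2}+O(\lambda^{(n-1)/2}|Q|/\ell_Q)$, uniformly in $Q$. Summing
over $Q$ proves the claim.
\end{proof}

\section{Regularity of the Eigenfunctions}\label{s4}

The $H^{1/2}$ statement is derived in \cite{AGMT10} from the theory of
higher-order equations in Lipschitz domains \cite{PV95}. We use translations
instead, in the manner of Savar\'e \cite{Sa98}, together with one second-order
estimate. By \cite[Sect.\ 5]{JK95}, in a bounded Lipschitz domain every harmonic
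$h\in H^1(\Om)$ satisfies $\|h\|_{H^{1/2}(\Om)}\le C\|h\|_{L^2(\partial\Om)}$.
Subtracting from $F\in H^1(\Om)$ the function in $H_0^1(\Om)$ with the same
Laplacian, one obtains
\begin{equation}\label{4.1}
\|F\|_{H^{1/2}(\Om)}\le C\big(\|F\|_{L^2(\partial\Om)}
+\|\Delta F\|_{H^{-1}(\Om)}\big),\quad F\in H^1(\Om).
\end{equation}

\begin{proposition}\label{p4.1}
The regularity statements in Theorem \ref{t1.1}\,$(ii)$ hold.
\end{proposition}

\begin{proof}
Write $u=u_j$, $w=w_j=Su$, and $\lambda=\lambda_{K,\Om,j}$. By \eqref{2.4},
$u\in H_0^2(\Om)$ is a weak solution of $(-\Delta+V)^2u=\lambda(-\Delta+V)u$.
Weak solutions of a strongly elliptic Dirichlet problem with smooth domain,
coefficients, and data are smooth up to the boundary \cite[Sect.\ 9]{Ag65}. This
settles the smooth case.

Now let $V$ be Lipschitz. Since $\Delta w=(V-\lambda)w\in L^2(\Om)$, one has
$w\in H^2_{\rm loc}(\Om)$. By a partition of unity, it suffices to show that
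$f=\chi w\in H^{1/2}(\Om)$ for $\chi\in C_0^\infty(B)$. Here $B$ is a ball such
that, after a rotation, $\Om$ coincides in the doubled ball with
$\{x_n>\varphi(x')\}$, and $\varphi$ is Lipschitz. Extend $f$ by zero, put
$v=\chi u$, and write $g_\tau(x)=g(x-\tau e_n)$. We have
\begin{align}
&\Delta f=2\dv(w\nabla\chi)-w\Delta\chi+\chi\Delta w\in H^{-1}(\Om), \label{4.2}\\
&f=-\Delta v+r\ \text{ in }\bbR^n,\qquad
r=2\nabla\chi\cdot\nabla u+u\Delta\chi+\chi Vu\in H^1(\bbR^n). \notag
\end{align}
For small $\tau>0$, the function $v_\tau\in H^2(\bbR^n)$ has compact support in
$\Om$, so $v-v_\tau\in H_0^2(\Om)$. Using \eqref{4.2} we get
\begin{align*}
\|f-f_\tau\|^2=2\operatorname{Re}(f,f-f_\tau)
&=2\operatorname{Re}\big[-(f,\Delta(v-v_\tau))+(f,r-r_\tau)\big]\\
&\le C\big(\|v-v_\tau\|_{H^1(\bbR^n)}+\|r-r_\tau\|\big)\le C\tau .
\end{align*}
The function $f_\tau$ vanishes where $0<x_n-\varphi(x')<\tau$. Therefore
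\[
\frac1\tau\int_0^\tau ds\int_{\bbR^{n-1}}dx'\,|f(x',\varphi(x')+s)|^2\le C .
\]
Consequently, along some sequence $s\downarrow0$, the functions
$F_s=f_{-s}|_\Om\in H^1(\Om)$ have traces bounded in $L^2(\partial\Om)$.
Translating \eqref{4.2} shows that $\Delta F_s$ is bounded in $H^{-1}(\Om)$. By
\eqref{4.1}, this sequence is bounded in $H^{1/2}(\Om)$. It converges to $f$ in
$L^2(\Om)$, so $f\in H^{1/2}(\Om)$.
\end{proof}

\section{Eigenvalue Estimates in the Unperturbed Case}\label{s5}

In this section we prove $(v)$. We assume Hypothesis \ref{h2.1} with $V\equiv0$.
The functions $u_j$ of Theorem \ref{t2.2} are taken real and are renormalized by
$\|\nabla u_j\|=1$, so that $\|\Delta u_j\|^2=\Lambda_j$. Since $H_0^2(\Om)$ is
dense in $H_0^1(\Om)$, the fields $\nabla u_j$ form an orthonormal basis of the
closed subspace $G=\nabla H_0^1(\Om)$ of $L^2(\Om)^n$.

\subsection{Sum Rules}

Define vectors $s_{ij},t_{ij},d_{ij},c_{ij}\in\bbR^n$ by their components
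\begin{gather*}
s_{ij}^p=(x_p\nabla u_i,\nabla u_j),\qquad t_{ij}^p=(u_ie_p,\nabla u_j),\qquad
d_{ij}^p=(\nabla\partial_pu_i,\nabla u_j),\\
c_{ij}^p=s_{ij}^p+t_{ij}^p=(\nabla(x_pu_i),\nabla u_j).
\end{gather*}
Clearly $s_{ji}=s_{ij}$, and integration by parts gives $t_{ji}=-t_{ij}$ and
$d_{ji}=-d_{ij}$.

\begin{lemma}\label{l5.1}
For $i,j\in\bbN$ and $1\le p\le n$,
\begin{gather}
(\Lambda_j-\Lambda_i)s_{ij}=-4d_{ij}-(\Lambda_i+\Lambda_j)t_{ij}, \label{5.1}\\
\begin{aligned}
\sum_j(d_{ij}^p)^2&=\|\nabla\partial_pu_i\|^2, &\qquad
\sum_jd_{ij}^pt_{ij}^p&=-\|\partial_pu_i\|^2,\\
\sum_jd_{ij}^ps_{ij}^p&=-\tfrac12, &
\sum_jt_{ij}^pc_{ij}^p&=\tfrac12\|u_i\|^2,
\end{aligned}\label{5.2}\\
\sum_j|t_{ij}|^2\le\|u_i\|^2,\qquad\Lambda_i\|u_i\|^2>1. \label{5.3}
\end{gather}
\end{lemma}

\begin{proof}
Taking $v=x_pu_i$ in \eqref{2.4} gives
$\Lambda_jc_{ij}^p=(x_p\Delta u_i,\Delta u_j)-2d_{ij}^p$. Subtract the same
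equation with $i$ and $j$ interchanged to get \eqref{5.1}.

Parseval's identity holds for any two fields of which at least one lies in $G$.
Both $\nabla\partial_pu_i$ and $\nabla(x_pu_i)$ lie in $G$. This and an
integration by parts give \eqref{5.2}.

Let $\nabla g_p$, with $g_p\in H_0^1(\Om)$, be the projection of $u_ie_p$ onto
$G$, and put $g=(g_1,\dots,g_n)$. Then
\[
T:=\sum_j|t_{ij}|^2=\sum_p\|\nabla g_p\|^2=(u_i,\dv g),\qquad
\|\dv g\|^2=\sum_{p,q}(\partial_qg_p,\partial_pg_q)\le T .
\]
Hence $T\le\|u_i\|^2$. Finally,
$1=(u_i,-\Delta u_i)\le\Lambda_i^{1/2}\|u_i\|$. Equality would make $u_i$ an
$L^2$-eigenfunction of $-\Delta$ on $\bbR^n$, and there is none.
\end{proof}

\subsection{The Low Eigenvalues}

The inequalities in \eqref{1.2} are due to Payne \cite{Pa55} and to Hile and Yeh
\cite{HY84}, and \eqref{1.3} is due to Ashbaugh (see \cite{As04} and
\cite{AGMT10}). The proof below rests on the classical trial functions
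$\partial_pu_1$ and $x_pu_1$.

\begin{proposition}\label{p5.2}
The inequalities \eqref{1.2} and \eqref{1.3} hold.
\end{proposition}

\begin{proof}
Put $\gamma_p=\|\partial_pu_1\|^2>0$ and $D_p=\|\nabla\partial_pu_1\|^2>0$. Then
$\sum_p\gamma_p=1$ and $\sum_pD_p=\Lambda_1$, so $D_p\le\Lambda_1\gamma_p$ for
some $p$. Since $t_{11}=d_{11}=0$, the functions $u_1$ and $\partial_pu_1$ are
orthogonal both in $L^2(\Om)$ and with respect to $\fb$. By \eqref{5.3} and the
choice of $p$, both have Dirichlet Rayleigh quotient at most $\Lambda_1$. Hence
$\mu_2\le\Lambda_1$.

Next, translate the coordinates so that $c_{11}=0$. Choose orthonormal axes
$e_n,\dots,e_1$, in this order, with $e_p$ orthogonal to $c_{12},\dots,c_{1p}$.
This is possible because each step imposes at most $n-1$ linear conditions. Then
$c_{1j}^p=0$ for $j\le p$. By \eqref{5.1},
$(\Lambda_j-\Lambda_1)c_{1j}=-4d_{1j}-2\Lambda_1t_{1j}$. Thus \eqref{5.2} and
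\eqref{5.3} give
\[
(\Lambda_{p+1}-\Lambda_1)\sum_j(c_{1j}^p)^2
\le\sum_j(\Lambda_j-\Lambda_1)(c_{1j}^p)^2
=2+4\gamma_p-\Lambda_1\|u_1\|^2<1+4\gamma_p .
\]
Also $(\frac12+\gamma_p)^2=\big(\sum_jd_{1j}^pc_{1j}^p\big)^2
\le D_p\sum_j(c_{1j}^p)^2$. Together these yield
\[
(\Lambda_{p+1}-\Lambda_1)\bigg(1+\frac{4\gamma_p^2}{1+4\gamma_p}\bigg)<4D_p .
\]
By the Cauchy--Schwarz inequality,
$\sum_p\gamma_p^2/(1+4\gamma_p)\ge1/(n+4)$. Summation over $p$ therefore gives
\eqref{1.3}. Replacing each $\Lambda_{j+1}$ in \eqref{1.3} by $\Lambda_2$ gives
the second inequality in \eqref{1.2}.
\end{proof}

The next bound, and its trial function, are Payne's \cite{Pa60}. The use of
log-concavity follows Acampora, Cristoforoni, Nitsch, and Trombetti
\cite{ACNT25}, who also improve the constant.

\begin{proposition}\label{p5.3}
If $\Om$ is convex, then $\Lambda_1\le4\mu_1$.
\end{proposition}

\begin{proof}
Let $\phi>0$ be the first Dirichlet eigenfunction. It is smooth in $\Om$,
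continuous on $\overline\Om$, and zero on $\partial\Om$. By the theorem of
Brascamp and Lieb \cite{BL76}, $\log\phi$ is concave. So the matrix
$A=\nabla\phi\otimes\nabla\phi-\phi\operatorname{Hess}(\phi)$ is nonnegative,
and its trace is $|\nabla\phi|^2+\mu_1\phi^2$. The inequality
$\nabla\phi\cdot A\nabla\phi\le|\nabla\phi|^2\operatorname{tr}(A)$ reads
$-\nabla\phi\cdot\operatorname{Hess}(\phi)\nabla\phi\le\mu_1\phi|\nabla\phi|^2$.
Hence
\[
-\dv\big(|\nabla\phi|^2\nabla\phi\big)\le3\mu_1\phi|\nabla\phi|^2 .
\]
Put $I=\int_\Om\phi^2|\nabla\phi|^2$. Testing with the compactly supported
function $(\phi-\varepsilon)_+$ and letting $\varepsilon\downarrow0$ gives
$\int_\Om|\nabla\phi|^4\le3\mu_1I$. Testing $-\Delta\phi=\mu_1\phi$ with
$\phi^3$ gives $\mu_1\int_\Om\phi^4=3I$. Now use
$(\phi-\varepsilon)_+^2\in H_0^2(\Om)$ in \eqref{1.1} and let
$\varepsilon\downarrow0$. By dominated convergence,
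\[
\Lambda_1I\le\int_\Om\big(|\nabla\phi|^2-\mu_1\phi^2\big)^2
\le(3-2+3)\mu_1I . \qedhere
\]
\end{proof}

\subsection{The Higher Eigenvalues}

Inequality \eqref{1.4} is due to Cheng and Yang \cite{CY06}. We give an
independent proof, for the reason explained in Remark \ref{r5.5}. It adapts the
sum rule method of Harrell and Stubbe \cite{HS97}.

\begin{proposition}\label{p5.4}
For $k\in\bbN$,
\begin{equation}\label{5.4}
\sum_{i=1}^k(\Lambda_{k+1}-\Lambda_i)^2
\le\frac4{n-1}\sum_{i=1}^k(\Lambda_{k+1}-\Lambda_i)\Lambda_i .
\end{equation}
Since $(n-1)(n+2)\ge n^2$, this implies \eqref{1.4}.
\end{proposition}

\begin{proof}
Dilate $\Om$ so that $\Lambda_{k+1}=1$. For $\alpha\in(0,1]$ and
$s,t,d\in\bbR^n$, put $a=1-\alpha$ and
\begin{gather*}
Y(\alpha)=1-4\alpha^3+3\alpha^4=a^2(1+2\alpha+3\alpha^2),\\
F_\alpha(s,t,d)=s\cdot\big(3a^3d-Y(\alpha)t\big)+9\alpha a^2\,d\cdot t
+6a(3-\alpha)|d|^2 .
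\end{gather*}
Let $F_{ij}=F_{\Lambda_i}(s_{ij},t_{ij},d_{ij})$ for $i\le k$, $j\in\bbN$. We
bound $\sum_{i\le k}\sum_jF_{ij}$ from above and from below.

\smallskip
\emph{Step 1: the sum over $j$.} Let $\alpha=\Lambda_i$. Summing \eqref{5.2}
over $p$ gives $\sum_j|d_{ij}|^2=\alpha$, $\sum_jd_{ij}\cdot t_{ij}=-1$, and
$\sum_jd_{ij}\cdot s_{ij}=-n/2$. With \eqref{5.3} we also get
\[
\sum_js_{ij}\cdot t_{ij}=\frac n2\|u_i\|^2-\sum_j|t_{ij}|^2\ge\frac{n-2}{2\alpha}.
\]
All these series converge absolutely, by Bessel's inequality. Hence
\begin{equation}\label{5.5}
\sum_jF_{ij}\le3a(4\alpha-a)-\frac{n-2}2\,a^2\Big(5+\frac1\alpha\Big)
\le3a\big(4\alpha-(n-1)a\big).
\end{equation}

\emph{Step 2: the terms with $j\le k$.} Let $\alpha,\beta\in(0,1]$, put
$\sigma=\alpha+\beta$, and suppose that $(\beta-\alpha)s=-4d-\sigma t$. We claim
that
\begin{equation}\label{5.6}
\begin{split}
&F_\alpha(s,t,d)+F_\beta(s,-t,-d)\\
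&\quad=\tfrac12\big[\sigma(\beta-\alpha)^2|t|^2+m(\alpha,\beta)|d+\alpha t|^2
+m(\beta,\alpha)|d+\beta t|^2\big],
\end{split}
\end{equation}
where $m(\alpha,\beta)=7\alpha+17\beta-6(\alpha+\beta)^2$. To see this, put
$b=1-\beta$ and $y=4(\alpha^2+\alpha\beta+\beta^2)-3\sigma(\alpha^2+\beta^2)$,
so that $Y(\alpha)-Y(\beta)=(\beta-\alpha)y$. The terms containing $s$ add up to
\[
(\beta-\alpha)s\cdot\big(3(a^2+ab+b^2)d-yt\big)
=-(4d+\sigma t)\cdot\big(3(a^2+ab+b^2)d-yt\big).
\]
Upon expansion, both sides of \eqref{5.6} equal
\[
(12\sigma-6\sigma^2)|d|^2
+(7\alpha^2+34\alpha\beta+7\beta^2-6\sigma^3)\,d\cdot t+\sigma y|t|^2 .
\]
The function $m$ is concave and takes the values $0,1,11,0$ at the corners of
$[0,1]^2$. So \eqref{5.6} is nonnegative. By \eqref{5.1},
$F_{ij}+F_{ji}\ge0$ for $i,j\le k$.

\smallskip
\emph{Step 3: the terms with $j>k$.} Let $\alpha=\Lambda_i$,
$\beta=\Lambda_j\ge1$, $t=t_{ij}$, and $d=d_{ij}$. Since $F_1\equiv0$, we may
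assume $\alpha<1$. By \eqref{5.1}, $s_{ij}=-t-(4d+2\alpha t)/(\beta-\alpha)$.
This point lies on the segment from $-t$ to $s'=-t-(4d+2\alpha t)/(1-\alpha)$.
Formula \eqref{5.6} with $\beta=1$ gives $F_\alpha(s',t,d)\ge0$. At the other
endpoint, using $3-\alpha\ge3a$,
\[
F_\alpha(-t,t,d)\ge a^2\big[(1+2\alpha+3\alpha^2)|t|^2
+3(4\alpha-1)\,d\cdot t+18|d|^2\big]\ge0,
\]
because $(4\alpha-1)^2\le8(1+2\alpha+3\alpha^2)$. As $F_\alpha$ is affine in
$s$, we conclude that $F_{ij}\ge0$.

\smallskip
Steps 2 and 3 show that $\sum_{i\le k}\sum_jF_{ij}\ge0$. Summing \eqref{5.5}
over $i\le k$ now gives \eqref{5.4}.
\end{proof}

\begin{remark}\label{r5.5}
The construction of trial functions in \cite{CY06}, as recalled in
\cite[Sect.\ 2]{HLC09}, writes $x_p\nabla u_i=\nabla h+Z$ with $h\in H_0^2(\Om)$
and $Z$ orthogonal to $G$. Such a field $Z$ is divergence free and vanishes on
$\partial\Om$, so $\int_\Om Z=0$. On the other hand,
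$\int_\Om Z=-e_p\int_\Om u_i$, which is nonzero for the first buckling
eigenfunction of a ball. So this decomposition is not available in general, and
we have preferred not to quote \eqref{1.4}.
\end{remark}

Theorem \ref{t1.1} now follows from Theorems \ref{t2.2} and \ref{t3.3} and
Propositions \ref{p4.1} and \ref{p5.2}--\ref{p5.4}.

\end{document}
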